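\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theof}{Th\'eor\`eme}
\renewcommand{\thetheof}{\Alph{theof}}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\square$\par\medskip}
\newcommand{\sectio}[1]{\par\bigskip\stepcounter{section}
\noindent{\bf \arabic{section}. #1}\par\bigskip}

\begin{document}

\noindent
\'Equations aux d\'eriv\'ees partielles/Partial Differential Equations

\vskip1cm

\noindent
{\Large\bf Two-dimensional $N$-waves as asymptotic profiles of
convection-diffusion equations}

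\bigskip\hrule\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
For $1<p<r<p+1$, the conservation law $u_t+(|u|^p/p)_x+(|u|^r/r)_z=0$ in the
plane has exactly one nonnegative entropy solution starting from a given Dirac
mass. This solution is self-similar, and its level sets are convex in
space-time. Every bounded integrable solution, whatever its sign, size or mass,
converges to a planar $N$-wave made of two such solutions. The same holds in the
presence of diffusion when $r<1+p/3$, the range in which convection prevails in
both directions. The proof rests on the fact that taking convex hulls of level
sets turns entropy solutions into entropy subsolutions.

\medskip\hrule\medskip

\noindent
{\large\bf $N$-ondes bidimensionnelles pour des \'equations de
convection-diffusion}

\medskip

{\bf R\'esum\'e.} Nous d\'emontrons l'existence et l'unicit\'e de la solution
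source d'une loi de conservation non lin\'eaire dans les deux directions du
plan. Cette solution d\'ecrit les grands temps, avec ou sans diffusion.

\medskip\hrule\medskip

\noindent
{\bf Version fran\c caise abr\'eg\'ee}

\medskip

Quand la convection domine dans deux directions, le passage \`a une primitive ne
permet plus d'identifier le profil asymptotique. Nous utilisons \`a sa place les
fonctions d'appui des ensembles de niveau.

\begin{theof}
Si $1<p<r<p+1$ et $M>0$, l'\'equation \eqref{cl} a une unique solution
entropique positive $U_M$ issue de $M\delta_0$. Elle est auto-similaire, et ses
ensembles de niveau sont convexes en espace-temps.
\end{theof}

\begin{theof}
Sous l'hypoth\`ese \eqref{as}, toute solution entropique de \eqref{cl} s'approche
dans $L^1$ d'une $N$-onde \eqref{Nwave} quand $t\to\infty$. Il en va de m\^eme
pour \eqref{cd} si $r<1+p/3$.
\end{theof}

\medskip\hrule

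\sectio{Introduction}

We look for the asymptotic profiles of solutions to the convection-diffusion
equation
\begin{equation}\label{cd}
u_t-\Delta u+\tfrac1p(|u|^p)_x+\tfrac1r(|u|^r)_z=0,\qquad (x,z)\in\RR^2,\ t>0,
\end{equation}
and to its inviscid counterpart
\begin{equation}\label{cl}
u_t+\tfrac1p(|u|^p)_x+\tfrac1r(|u|^r)_z=0,\qquad (x,z)\in\RR^2,\ t>0.
\end{equation}
Throughout the paper,
\begin{equation}\label{as}
1<p<r<p+1,\qquad u(0)=u_0\in L^1(\RR^2)\cap L^\infty(\RR^2).
\end{equation}

On the line, with flux $|u|^q$, the picture is classical. Diffusion prevails for
$q>2$ and balances convection for $q=2$ \cite{EZ}. For $1<q<2$ the profile is an
$N$-wave \cite{EVZ1,Kim}, as it is without diffusion \cite{Lax,LP}. Benachour,
Karch and Lauren\c cot \cite{BKL} showed that nontrivial $N$-waves also arise
from data of zero mass, and found other profiles in cases where the $N$-wave
vanishes. In several dimensions, convection along a fixed direction is treated in
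\cite{EZ,EVZ2,Car}, and fluxes with additional weaker components in \cite{EZ2};
see the survey \cite{Zua}. In these works the limit equation loses its diffusion
in at most one direction. Its source-type solution is then identified through the
primitive in that direction, which solves an equation of Hamilton-Jacobi type.

This device fails when convection prevails in two directions. To see when that
happens, set
\[
\beta_0=\frac{p+r-1}2,\quad \beta_1=\frac{1+r-p}2,\quad \beta_2=\frac{1+p-r}2,
\qquad \alpha=\frac1{\beta_0},\quad \alpha_i=\frac{\beta_i}{\beta_0}.
\]
Scaling suggests that an integrable solution of \eqref{cl} has height
$t^{-\alpha}$ and spreads over lengths $t^{\alpha_1}$ and $t^{\alpha_2}$, where
$1>\alpha_1>\alpha_2$. The condition $r<p+1$ means $\alpha_2>0$. The condition
$r<1+p/3$ means $\alpha_2>1/2$, so that both lengths exceed the diffusion length.
The expected profile is then a solution of \eqref{cl} issued from a Dirac mass.

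Little is known about such solutions. Serre and Silvestre \cite{SS} proved
dispersive estimates for monomial fluxes. For the multidimensional Burgers
equation, they left the existence of a fundamental solution open and pointed out
its expected role for large times. Serre \cite{Se} then studied measure data in
the case $(p,r)=(2,3)$, which lies on the boundary of \eqref{as}. To our
knowledge, no uniqueness theorem for Dirac data was available for a conservation
law that is nonlinear in two independent directions, and no profile had been
identified for \eqref{cd} when $r<1+p/3$.

We prove that \eqref{cl} has a nonnegative source-type solution $U_M$ of each
mass $M>0$ (Theorem~\ref{th:ex}) and that it is unique (Theorem~\ref{th:un}).
With $U_0=0$, the planar $N$-waves
\begin{equation}\label{Nwave}
N_{M_+,M_-}(t,x,z)=U_{M_+}(t,x,z)-U_{M_-}(t,-x,-z),\qquad M_\pm\ge0,
\end{equation}
then attract all solutions of \eqref{cl}, and all solutions of \eqref{cd} when
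$r<1+p/3$ (Theorem~\ref{th:as}).

Our substitute for the primitive is the support function of the space-time level
sets. The entropy inequalities impose \emph{linear} relations on it. Conversely,
convex sets that obey these relations define an entropy subsolution. We may
therefore take convex hulls and Minkowski averages freely, and a self-similar
subsolution is a solution because it loses no mass. Convex envelopes are a known
tool for second order equations \cite{ALL}, space-time convexity of level sets
goes back to Borell \cite{Bo} for the heat equation, and level set formulations
of conservation laws are developed in \cite{Br}.

\sectio{Source-type solutions with convex level sets}

A \emph{source-type solution} of mass $M>0$ is a nonnegative entropy solution
$v\in C((0,\infty);L^1(\RR^2))$ of \eqref{cl}, bounded on $\{t\ge t_0\}$ for each
$t_0>0$, such that $v(t)\to M\delta_0$ narrowly as $t\to0$.

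\begin{theorem}\label{th:ex}
For every $M>0$ there is a source-type solution $U_M$ of mass $M$ such that
\[
U_M(t,x,z)=t^{-\alpha}\,U_M(1,xt^{-\alpha_1},zt^{-\alpha_2}),
\]
the profile $U_M(1)$ has compact support, and each set
$\{U_M\ge s\}\cup\{0\}$, $s>0$, is a convex body of $\RR^3$.
\end{theorem}

Until Section~5, solutions and subsolutions are nonnegative, and they are bounded
in $L^1\cap L^\infty$ for $t\ge t_0>0$. We write $X=(t,x,z)$, denote by
$e_0,e_1,e_2$ the canonical basis, and set
\[
Z(s)=(s,s^p/p,s^r/r),\qquad g_\nu(s)=\nu\cdot Z(s),\qquad
Q_c(v)=\one_{\{v>c\}}\,(Z(v)-Z(c)).
\]
Let $B={\rm diag}(\beta_0,\beta_1,\beta_2)$, $D_\lambda=\lambda^{-B}$ and
$\sigma=(1+p+r)/2$. Then
\begin{equation}\label{hom}
Z(\lambda s)=\lambda^\sigma D_\lambda Z(s),\qquad
g_{B\nu}(s)=\sigma g_\nu(s)-sg_\nu'(s).
\end{equation}
Equation \eqref{cl} reads $\dv Z(v)=0$. It is invariant under the scalings
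\[
T_\lambda v(X)=\lambda^{-1}v(D_\lambda X),\qquad v^\mu(X)=v(X/\mu).
\]
The first preserves the mass, and the second multiplies it by $\mu^2$.

A \emph{subsolution} satisfies $\dv Q_c(v)\le0$ in $\{t>0\}$ for all $c\ge0$. Its
mass is nonincreasing, and it is an entropy solution exactly when its mass is
constant. We use three known results.

\medskip\noindent
(K) \cite{Kr} If $v$ is a subsolution and $w$ an entropy solution, then
$\dv[\one_{\{v>w\}}(Z(v)-Z(w))]\le0$. Hence $\int(v-w)^+(t)$ is nonincreasing.
The inequality also holds with $\min(w,c)$ in place of $w$. It follows that if
$v$ is an entropy solution too and $\int(v-w)^+(t)$ is constant, then $\min(v,w)$
is an entropy solution.

\medskip\noindent
(S) \cite{Si} Given $0<c<\Lambda$, there are $C,\kappa>0$ such that every
subsolution with $v\le\Lambda$ in a ball $\BB(X,2\delta)$ satisfies
\[
\esssup_{\BB(X,\delta)}\,(v-c)^+\le
C\Big(\delta^{-3}\int_{\BB(X,2\delta)}(v-c)^+\Big)^\kappa .
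\]
This is Silvestre's local estimate applied to $(v-c)^+$. His genuine nonlinearity
assumption holds since $\det(Z',Z'',Z''')\ne0$ on $[c,\Lambda]$.

\medskip\noindent
(C) \cite{Pa}, see also \cite{LPT}. Let $v_j\ge0$ be bounded in $L^1_{\rm loc}$.
If $\dv[Q_b(v_j)-Q_a(v_j)]$ is relatively compact in $H^{-1}_{\rm loc}$ for all
$0\le b<a$, then a subsequence converges almost everywhere. The only property of
the flux needed here is that no $g_\nu$, $\nu\ne0$, is constant on an interval.
By Murat's lemma, (C) applies to entropy solutions of bounded mass.

\medskip

Let $\Omega_R$ be the convex set
$\{0\le t\le R,\ 0\le x\le Rt^{\alpha_1},\ 0\le z\le Rt^{\alpha_2}\}$.

\begin{lemma}\label{l:bounds}
{\rm(a)} Entropy solutions of mass $M$ satisfy
$\|v(t)\|_\infty\le CM^{\alpha/2}t^{-\alpha}$.

{\rm(b)} There is $R=R(M)$ such that source-type solutions of mass $M$ satisfy
$\{v>s\}\subset D_s\Omega_R$ up to a null set, and $|\{v>s\}|\ge R^{-1}\det D_s$,
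for all $s>0$.

{\rm(c)} Let $v_j$ be source-type solutions of mass $M$, or let
$v_j=T_{\lambda_j}v$, where $\lambda_j\to0$ and $v$ is an entropy solution with a
bounded, compactly supported datum of mass $M$. Then a subsequence converges in
$L^1(\RR^2)$, at each $t>0$, to a source-type solution of mass $M$.
\end{lemma}

\begin{proof}
(a) After a time shift we may assume $v$ bounded. Set
$n(t)=t^\alpha\|v(t)\|_\infty$, fix $T$, and choose $t_1\le T$ with
$2n(t_1)\ge\sup_{(0,T]}n$. Both scalings preserve $n/M^{\alpha/2}$, so we may
assume $t_1=1$ and $\|v(1)\|_\infty=1$. Then $v\le2^{1+\alpha}$ for $t\ge1/2$.
Applying (S) with $c=1/2$ and $\delta=1/4$ at the points of $\{t=1\}$ gives
$1/2\le CM^\kappa$. This bounds $n(t_1)/M^{\alpha/2}$.

(b) By (a), the velocities satisfy $0\le v^{p-1}\le Ct^{\alpha_1-1}$ and
$0\le v^{r-1}\le Ct^{\alpha_2-1}$. Thus $v(t)$ is supported in
$[0,Ct^{\alpha_1}]\times[0,Ct^{\alpha_2}]$. For $t$ in a fixed interval
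$[t_1,2t_1]$ this rectangle has area at most $M/2$. The set $\{v(t)>1\}$ then
carries half the mass, and by (a) its area is bounded below. This proves (b) for
$s=1$, and $T_s$ gives the general case.

(c) The same height bound holds for $v_j$, and the same support bound up to
$o(1)$. So (C) gives convergence in $L^1(\RR^2)$ at almost every time, and (K)
extends it to every time.
\end{proof}

For $\nu\in\RR^3$, define the open set
\[
G_\nu=\big\{s>0:\ g_\nu(s)<\max\nolimits_{[0,s]}g_\nu\big\},
\]
and call its components the \emph{gaps} of $\nu$. Let $\CC_R$ be the set of
families $K=(K_s)_{s>0}$ of compact convex sets such that
\[
0\in K_s\subset D_s\Omega_R,\qquad |K_s|\ge R^{-1}\det D_s,\qquad
K_s=\bigcap\nolimits_{c<s}K_c,
\]
and whose support function $h_K(s,\nu)=\max_{X\in K_s}X\cdot\nu$ satisfies
\begin{equation}\label{gap}
h_K(\cdot,\nu)\ \mbox{ is constant on each gap of $\nu$, for every $\nu$.}
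\end{equation}
Put $\CC=\bigcup_R\CC_R$ and $u_K(X)=\sup\{s:X\in K_s\}$, with
$\sup\emptyset=0$. The function $u_K$ is upper semicontinuous. We write $K_0$ for
the closure of $\bigcup_sK_s$, and $K_s^\nu$ for the face
$\{X\in K_s:X\cdot\nu=h_K(s,\nu)\}$. Normals are always outer normals.

We say that $K^j\to K$ if $K^j_s\to K_s$ in the Hausdorff distance for almost
every $s$. By the selection theorems of Helly and Blaschke, $\CC_R$ is then a
compact metrizable space. By monotonicity, $\limsup K^j_s\subset K_s$ for every
$s$, and $K^j_s\to K_s$ wherever $s\mapsto K_s$ is continuous. By \eqref{hom},
the formula $(T_\lambda K)_s=D_\lambda^{-1}K_{\lambda s}$ defines a continuous
flow on $\CC_R$. Its fixed points, for which $K_s=D_sK_1$, are called
\emph{self-similar}. The class $\CC$ is also invariant under $K\mapsto\mu K$.

\begin{lemma}\label{l:sub}
Let $K\in\CC$ and $h=h_K$.

{\rm(a)} The face $K_s^\nu$ is constant as $s$ runs through a gap of $\nu$. If
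$u_K(X)=s$ and $\nu$ is normal to $K_s$ at $X$, then
\begin{equation}\label{rec}
g_\nu(s)=\max\nolimits_{[0,s]}g_\nu .
\end{equation}

{\rm(b)} If $0<b<a$ and $g_\nu\le g_\nu(b)$ on $[b,a]$, then $h(b,\nu)=h(a,\nu)$.
If $g_\nu\le g_\nu(b)$ on $[b,\infty)$, then $h(b,\nu)=0$.

{\rm(c)} The function $u_K$ is a subsolution, locally of bounded variation. If it
is an entropy solution, then for each $s>0$ and $\HH$-almost every
$X\in\partial K_s$ with $u_K(X)>s$, the normal direction $\nu$ is unique and
\begin{equation}\label{RH}
g_\nu(u_K(X))=g_\nu(b(X)),\qquad b(X)=\inf\{c>0:X\in\partial K_c\}.
\end{equation}
\end{lemma}

\begin{proof}
(a) If $[b,a]\subset G_\nu$, the same is true for nearby vectors. So $h(b,\cdot)$
and $h(a,\cdot)$ agree near $\nu$. Their subdifferentials at $\nu$, which are the
faces, agree too. If \eqref{rec} failed, $X$ would therefore lie in
$K_{s+\delta}$ for some $\delta>0$.

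(b) For $\delta>0$ we have $[b,a]\subset G_{\nu-\delta e_0}$. Apply \eqref{gap}
and let $\delta\to0$. For the second claim, note that $K_a$ shrinks to $\{0\}$ as
$a\to\infty$.

(c) Bounded variation follows from the convexity of the level sets. Since
$Q_c(u_K)=\int_c^\infty Z'(s)\one_{K_s}\,ds$, a test function $\varphi\ge0$
supported in $\{t>0\}$ gives
\[
\int Q_c(u_K)\cdot\nabla\varphi=
\int_c^\infty\!\!\int_{\partial K_s}\varphi\,g'_{\nu_s(X)}(s)\,d\HH\,ds,
\]
where $\nu_s$ is the unit normal. Let $J$ be the union of the $\partial K_s$ with
$s$ rational. If $X\in\partial K_s\setminus J$, then $u_K(X)=s$, and the integrand
is nonnegative by \eqref{rec}. For $\HH$-almost every $X\in J$, the sets $K_s$
with $b(X)<s<u_K(X)$ have one and the same unit normal $\nu$ at $X$. By Fubini's
theorem, $J$ contributes
\[
\int_{J\cap\{u_K>c\}}\varphi\,\big[g_\nu(u_K)-g_\nu(\max(b,c))\big]\,d\HH .
\]
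The bracket is nonnegative, again by \eqref{rec}. For a solution and $c=0$ the
total vanishes, which gives \eqref{RH}.
\end{proof}

For a source-type solution $v$, let $E_c$ be the essential support of
$\one_{\{v>c\}}$. The \emph{hull} of $v$ is the family
$K_s=\bigcap_{c<s}\conv(\{0\}\cup E_c)$.

\begin{lemma}\label{l:hull}
The hull of a source-type solution of mass $M$ belongs to $\CC_{R(M)}$.
\end{lemma}

\begin{proof}
In view of Lemma~\ref{l:bounds}, only \eqref{gap} needs proof. Let $s\in G_\nu$.
There are $0<b<s<a$ with $g_\nu<g_\nu(b)$ on $(b,a]$. Take any
$H>\max\{X\cdot\nu:X\in\{0\}\cup E_a\}$, so that $v\le a$ in $\{X\cdot\nu>H\}$.
The function $(X\cdot\nu-H)^+$ vanishes near the origin, and $E_b$ is compact and
meets $\{t=0\}$ at most at the origin. We may therefore use it as a test function
and obtain
\[
0\le\int_{\{X\cdot\nu>H,\ v>b\}}\big(g_\nu(v)-g_\nu(b)\big)\,dX .
\]
The integrand is negative, so $E_b\subset\{X\cdot\nu\le H\}$. Hence
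$h_K(\cdot,\nu)$ is constant near $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Let $\MM\subset\CC_R$ be nonempty, compact and invariant under the flow. Its
\emph{envelope} is the family $K_s=\conv\bigcup_{L\in\MM}L_s$, where the union is
compact. The envelope is self-similar. It belongs to $\CC_R$, because
\eqref{gap} is stable under suprema. The subsolution $u_K$ is invariant under all
$T_\lambda$, so its mass is constant. It is therefore a source-type solution.

By Lemmas~\ref{l:bounds}(c) and~\ref{l:hull}, the class $\CC$ is not empty. Take
for $\MM$ the closure of any orbit, and adjust the mass by passing to $\mu K$.
\end{proof}

We record one consequence of the comparison principle.

\begin{lemma}\label{l:comp}
If $K,L\in\CC_R$ and $u_L$ is an entropy solution, then $K\subset\mu L$ for some
$\mu$ depending only on $R$.
\end{lemma}

\begin{proof}
For $1\le t\le2$, the functions $T_\lambda u_K$ are bounded by $\Lambda=R^\alpha$
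and supported in a fixed compact set. Each $(T_\lambda L)_\Lambda$ contains a
ball $\BB(Y_\lambda,c)$, with $c>0$ fixed and $Y_\lambda$ bounded. For large
$\mu$ we thus have $T_\lambda u_K(X)\le T_\lambda u_L(X/\mu+Y_\lambda)$ for
$1\le t\le2$, hence for all $t\ge1$ by (K). Undo the scaling and let
$\lambda\to\infty$. The shift $D_\lambda Y_\lambda$ tends to $0$.
\end{proof}

\sectio{Shape of a self-similar solution}

In this section $K\in\CC$ is self-similar, $U=u_K$ and $h=h_K$. Let
$k=(r-1)/(p-1)>1$. In the variable $\xi=s^{p-1}$ we have
$g_\nu'=\nu_0+\nu_1\xi+\nu_2\xi^k$. The vectors
\[
\nu^\eps=(1-\eps,-1,\eps),\qquad 0\le\eps\le1/k,
\]
are orthogonal to $Z'(1)$, and $g'_{\nu^\eps}>0$ on $(0,1)$. For $0<\eps<1/k$ the
vector $\nu^\eps$ has a single gap $(1,\rho(\eps))$, and $g'_{\nu^\eps}$ has two
simple zeros, both in $[1,\rho(\eps))$. With $\rho(1/k)=1$, the function $\rho$
is continuous on $(0,1/k]$ and tends to infinity as $\eps\to0$.

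Let $\Sigma$ be the set of nonzero points of $K_1$ at which some $\nu^\eps$ with
$0<\eps\le1/k$ is a normal.

\begin{lemma}\label{l:cyl}
We have $x>t$ on $K_1\setminus\{0\}$, and $h(1,\nu^\eps)>0$ for $\eps>0$. The set
$\Sigma\cup\{0\}$ is closed. If $X\ne0$ and $U(X)>0$, then
$D_{U(X)}^{-1}X\in\Sigma$. In particular, wherever it is positive, $U$ is
strictly decreasing in $z$ and along rays from the origin.
\end{lemma}

\begin{proof}
Lemma~\ref{l:sub}(b) gives $h(s,\nu^0)=0$ for $s\ge1$, so $x\ge t$ on $K_1$. Next
let $\xi_0>0$ and $\nu=((1-k)\xi_0^k,\,k\xi_0^{k-1},\,-1)$. Then $g_\nu$ is
strictly decreasing and $G_\nu=(0,\infty)$, so $K_1^\nu=\{0\}$. Choosing
$\xi_0=x/t$, we find
\begin{equation}\label{cone}
z/t>(x/t)^k\qquad\mbox{on }K_1\setminus\{0\}.
\end{equation}
By Lemma~\ref{l:sub}(b) again, as $\eps\to0$,
\[
h(1,\nu^\eps)=h(\rho(\eps),\nu^\eps)\le
h(\rho(\eps),\nu^0)+\eps\,h(\rho(\eps),e_2-e_0)=o(\eps).
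\]
A point of $K_1$ with $x=t$ therefore has $z\le t$, and by \eqref{cone} it is the
origin. Thus $\nu^0$ is a normal at the origin only, which shows that
$\Sigma\cup\{0\}$ is closed.

For $X\in K_1\setminus\{0\}$ and $s\ge1$ we have
$h(1,\nu^\eps)\ge D_sX\cdot\nu^\eps$. If $\eps>0$ this is positive for large $s$,
since $\beta_2$ is the smallest exponent.

At almost every $X$ with $U(X)>0$, the function $U$ is approximately
differentiable. The chain rule in $BV$ \cite{AFP} and self-similarity give
\begin{equation}\label{ae}
Z'(U)\cdot\nabla U=0,\qquad BX\cdot\nabla U=-U .
\end{equation}
So $\nu=-\nabla U(X)$ is nonzero, and it is normal to the convex set $K_{U(X)}$.
By scaling, assume $U(X)=1$. Then $g_\nu'(1)=0$, and $g'_\nu>0$ just to the left
of $1$ by \eqref{rec}.

Suppose that $\nu_2\le0$. Then $g_\nu'$ is concave in $\xi$, hence negative on
$(1,\infty)$, and $X\cdot\nu=h(1,\nu)=0$. But \eqref{cone}, with
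$c^{p-1}=x/t>1$, gives $X\cdot\nu\le t\,g_\nu'(c)<0$. Hence $\nu_2>0$. Since
$g_\nu''(1)\le0$, the vector $\nu$ is a positive multiple of some $\nu^\eps$ with
$0<\eps\le1/k$.

Finally, any $X\ne0$ with $U(X)=s>0$ is a limit of such points $X_j$ taken in the
interior of $K_s$. Upper semicontinuity gives $U(X_j)\to s$, and the closedness
of $\Sigma\cup\{0\}$ completes the proof.
\end{proof}

The next lemma says that $\Sigma$ is ruled by characteristics and has no facets.

\begin{lemma}\label{l:face}
For $0<\eps<1/k$, the face $K_1^{\nu^\eps}$ is a point or a segment parallel to
$Z'(1)$. For almost every $X$ with $U(X)>0$, the point $Y=D_{U(X)}^{-1}X$ lies in
such a face, and $U=1$ at all points $Y+\ell Z'(1)$, $\ell\ge0$, of that face.
\end{lemma}

\begin{proof}
Write $\nu=\nu^\eps$ and $\rho=\rho(\eps)$. For $1<s<\rho$, the face $K_s^\nu$ is
a set $I\subset K_\rho$ independent of $s$. If $X\in I$, then
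$\lambda\mapsto D_\lambda X\cdot\nu$ has a local maximum at $\lambda=1$. Hence
\begin{equation}\label{em}
X\cdot B\nu=0\qquad\mbox{on }I .
\end{equation}

We claim that $I$ is a point. Otherwise it is a segment, whose direction $e$ is
orthogonal to $\nu$ and $B\nu$. As $X\cdot\nu$ is a positive constant on $I$, the
vector $BX$ is parallel to $e$ for at most one $X\in I$. So the sets
$D_\lambda I$, with $\lambda$ near $1$, sweep out a piece of $\partial K_s$ of
positive area, and by self-similarity \eqref{RH} holds at almost every $X\in I$.
There $b(X)\le1$ and $U(X)\ge\rho$, which forces $U(X)=\rho$.

Take such a point interior to $I$. By Lemma~\ref{l:cyl}, $K_\rho$ has a normal
$\tilde\nu$ there with $g'_{\tilde\nu}>0$ on $(0,\rho)$. It is orthogonal to $e$,
so $\tilde\nu=c_1\nu+c_2B\nu$. By \eqref{hom}, $g'_{\tilde\nu}=-c_2\,s\,g_\nu''$
at the two zeros of $g_\nu'$. These two values cannot both be positive, which
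proves the claim.

Thus $h(s,\cdot)$ is differentiable at $\nu$ for $1<s<\rho$. Since
$h(1,\nu^{\eps'})=h(s,\nu^{\eps'})$ for $\eps'$ near $\eps$, the function
$\eps'\mapsto h(1,\nu^{\eps'})$ is differentiable at $\eps$. So $X\cdot(e_2-e_0)$
is constant on $K_1^\nu$, and this face is parallel to $Z'(1)=(1,1,1)$.

For almost every $X$, \eqref{ae} shows that $Y$ has a normal $\nu=\nu^\eps$ with
$Y\cdot B\nu>0$. Suppose that $\eps=1/k$, so that $g'_\nu(s)=O((1-s)^2)$. Applied
to $\nu-C\delta^2e_0$ on $[1-\delta,1]$, Lemma~\ref{l:sub}(b) gives
\[
D_{1-\delta}Y\cdot\nu\le h(1-\delta,\nu)\le Y\cdot\nu+O(\delta^2).
\]
This yields $Y\cdot B\nu\le0$, a contradiction. Hence $\eps<1/k$. Moreover
$Z'(1)\cdot B\nu=-g_\nu''(1)>0$. By \eqref{em}, no point $Y+\ell Z'(1)$ with
$\ell\ge0$ belongs to $I$, so $U=1$ at those which lie in the face.
\end{proof}

The set $K_0$ is convex, contains $0$ and is invariant under all $D_\lambda$. Its
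section at $t=1$ therefore projects onto an interval $[0,y_*]$ of the $x$-axis.
Let $\Psi$ be the convex function describing the lower boundary of this section.
We define the \emph{front}
\[
\Gamma=\big\{(t,\,yt^{\alpha_1},\,\Psi(y)t^{\alpha_2}):\ t>0,\ 0<y<y_*\big\}
\]
and use $(t,y)$ as coordinates on it. Normals to $K_0$ along $\Gamma$ have
$\nu_2<0$. By Lemma~\ref{l:cyl},
\[
a(y):=U(1,y,\Psi(y))=\max_zU(1,y,z),\qquad 0<a(y)^{p-1}<y .
\]
The function $a$ is upper semicontinuous and quasi-concave. At its points of
continuity, it is the limit of $U(1,y,z)$ as $z\downarrow\Psi(y)$.

For almost every $y$, the normal $\nu$ at $X\in\Gamma$ is unique and
\begin{equation}\label{front}
g_\nu(U(X))=0,\qquad g_\nu<0\ \mbox{ on }(0,U(X)).
\end{equation}
This follows from \eqref{rec} and \eqref{RH}, because $g_\nu$ has at most two
positive zeros counted with multiplicity. Thus $Z(U)$ is tangent to $\Gamma$. Its
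integral curves, the \emph{front trajectories}, are given by
\[
t\,\frac{dy}{dt}=V(y):=\frac1p\,a(y)^{p-1}-\alpha_1y .
\]

\begin{lemma}\label{l:front}
{\rm(a)} Every normal to $K_0$ at $X\in\Gamma$ satisfies $X\cdot\nu>0$. Thus
$\Gamma$ lies in the interior of the cone generated by $K_0$.

{\rm(b)} The essential infimum of $V$ on each compact subset of $(0,y_*)$ is
positive.

{\rm(c)} Let $Y(y)=D_{a(y)}^{-1}(1,y,\Psi(y))\in\Sigma$. As $y\to0$, the values
of $\eps$ for which $\nu^\eps$ is a normal at $Y(y)$ tend to $0$. The function $a$
is continuous for small $y$.
\end{lemma}

\begin{proof}
(a) Suppose that $X\cdot\nu=0$. Then the points $\mu X$, $0<\mu<1$, lie on
$\Gamma$ and have the normal $\nu$, and their $y$-coordinates fill an interval.
By \eqref{front}, $U(\mu X)$ is a zero of $g_\nu$ for almost every $\mu$. This is
impossible, since $U$ is strictly decreasing along rays.

(b) Write $F=U(1,\cdot)$. The mass to the right of the line $x=yt^{\alpha_1}$
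does not depend on $t$. So $\int(F^p/p-\alpha_1yF)\,dz=0$ for almost every $y$,
that is,
\[
p\,V(y)\int F(y,z)\,dz=\int F(y,z)\big(a(y)^{p-1}-F(y,z)^{p-1}\big)\,dz\ge0 .
\]
Suppose that $V(y_j)\to0$ for such points $y_j\to y_0\in(0,y_*)$, with
$a(y_j)\to s>0$. Choose $z_1<z_2$ with $(y_0,z_i)$ interior to the support of
$F$. Near these points $F$ is bounded below and decreasing in $z$, so
$F(y_j,z_i)\to s$ for $i=1,2$. By Lemma~\ref{l:cyl}, both points
$D_s^{-1}(1,y_0,z_i)$ belong to $\Sigma$. The lower one has a normal with
$\nu_2>0$, so the upper one is not in $K_1$. This is a contradiction.

(c) As $y\to0$ we have $a(y)\to0$, hence $Y(y)\to0$. Then
$h(1,\nu^\eps)=Y(y)\cdot\nu^\eps\to0$, which forces $\eps\to0$.

Near $0$, the function $a$ is nondecreasing and right continuous. Suppose it
jumps at $y$, with left limit $a_-$. By closedness, $K_{a_-}$ has a normal
$D_{a_-}^{-1}\nu^\eps$ at $(1,y,\Psi(y))$, where $\eps$ is small if $y$ is. This
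vector is also normal to $K_{a(y)}$, so \eqref{rec} gives
$a(y)\ge\rho(\eps)a_-$. But $p\alpha_1y\le a_-^{p-1}<a(y)^{p-1}<y$ by (b). This
is impossible for small $y$.
\end{proof}

\sectio{Uniqueness of the source-type solution}

\begin{theorem}\label{th:un}
For every $M>0$, the function $U_M$ is the only source-type solution of
\eqref{cl} with mass $M$.
\end{theorem}

We first classify the minimal sets of the flow, that is, the minimal nonempty
compact invariant subsets of $\CC_R$. We keep the notation of Section~3. For
$L\in\CC$, let $\gamma_L(X)=\inf\{\mu>0:X\in\mu L_0\}$.

\begin{lemma}\label{l:int}
Let $L$ belong to a minimal set. Then $u_L$ is an entropy solution, and $\gamma_L$
is positive and locally Lipschitz near $\Gamma$. It is constant along every front
trajectory. Moreover,
\begin{equation}\label{above}
u_L\big(X/\gamma_L(X)\big)\ge U(X)\qquad\mbox{for almost every }X\in\Gamma .
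\end{equation}
\end{lemma}

\begin{proof}
Let $\mu\ge0$, with $U^0=0$. The functional
$L\mapsto\int_1^2\!\int(u_L-U^\mu)^+$ is continuous on $\CC_R$, and by (K) it is
monotone along the flow. It is thus constant on a minimal set. So
$\int(u_L-U^\mu)^+(t)$ does not depend on $t$. Therefore $u_L$ and all the
functions $\min(u_L,U^\mu)$ are entropy solutions.

By Lemma~\ref{l:comp}, $L\supset cK$ for some $c>0$. Hence the convex function
$\gamma_L$ is finite near $\Gamma$, by Lemma~\ref{l:front}(a). It is positive
there because $L_0$ contains no ray in $\{x>0\}$. Also, $L\cap\mu K$ is the hull
of the source-type solution $\min(u_L,U^\mu)$. By Lemma~\ref{l:hull}, it belongs
to $\CC$ for each $\mu>0$.

Let $X\in\Gamma$ satisfy \eqref{front}, with normal $\nu$ and $s=U(X)$. If
$\mu<1/\gamma_L(X)$, then $\mu X$ is interior to $L_0$, so $u_L(\mu X)>0$. The
vector $\nu$ is normal at $\mu X$ to every level set of $L\cap\mu K$ containing
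that point. By \eqref{rec}, $g_\nu(\min(u_L(\mu X),s))\ge0$. In view of
\eqref{front}, this means $u_L(\mu X)\ge s$. Letting
$\mu\uparrow1/\gamma_L(X)$ proves \eqref{above}.

The map $X\mapsto\tilde X=X/\gamma_L(X)$ from $\Gamma$ to $\partial L_0$ is
locally bi-Lipschitz. So, for almost every $X$, the gradient
$\tilde\nu=\nabla\gamma_L(X)$ exists and \eqref{RH} holds for $L$ at $\tilde X$,
with $b(\tilde X)=0$. Together with \eqref{rec}, this gives $g_{\tilde\nu}\le0$
on $[0,u_L(\tilde X)]$. In particular $g_{\tilde\nu}(s)\le0$. On the other hand,
\eqref{rec} for $L\cap\mu K$ at $\tilde X$, with $\mu=1/\gamma_L(X)$, gives
$g_{\tilde\nu}(s)\ge0$. Thus $\nabla\gamma_L\cdot Z(U)=0$ almost everywhere on
$\Gamma$, which reads
\[
(t\,\partial_t+V(y)\,\partial_y)\,\gamma_L=0 .
\]
By Lemma~\ref{l:front}(b), the change of variable $y\mapsto\int^y dy'/V(y')$ is
locally bi-Lipschitz. Hence $\gamma_L$ is, on $\Gamma$, a function of
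$\log t-\int^ydy'/V(y')$.
\end{proof}

\begin{lemma}\label{l:ss}
Every self-similar $L\in\CC$ is of the form $\mu K$.
\end{lemma}

\begin{proof}
The set $\{L\}$ is minimal, and on $\Gamma$ the function $\gamma_L$ depends only
on $y$. By Lemma~\ref{l:int} it is constant there, and we may assume that the
constant is $1$. Then $\gamma_L=\gamma_K$ on the open cone generated by $\Gamma$,
so $\Gamma$ is contained in the front of $L$. Exchanging $K$ and $L$ shows that
the two fronts coincide. By \eqref{above}, used both ways, $u_L=U$ almost
everywhere on $\Gamma$.

Extend $\Psi$ continuously by constants outside $(0,y_*)$, and set
$\psi(t,x)=t^{\alpha_2}\Psi(xt^{-\alpha_1})$. This function is in
$W^{1,1}_{\rm loc}(\{t>0\})$. For $\delta>0$, let
\[
w=\big(u_L(\cdot+\delta e_2)-U\big)^+ .
\]
Since $u_L$ is strictly decreasing in $z$ on its positivity set, $w$ vanishes
just above the graph $z=\psi$ on almost every vertical line.

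Test the inequality in (K) with $\min(1,n(z-\psi)^+)$ and let $n\to\infty$. The
term containing the gradient of this function tends to $0$ by dominated
convergence. So $\int_{\{z>\psi\}}w(t)$ is nonincreasing. It vanishes for small
$t$, since $u_L(t)$ is then supported in $\{z<\delta\}$. Letting $\delta\to0$ we
get $u_L\le U$, and by symmetry $u_L=U$.
\end{proof}

It remains to exclude oscillations in $\log t$. The mechanism is that a single
front trajectory, followed backwards, meets characteristics emitted at all small
times.

\begin{lemma}\label{l:min}
Every minimal set $\MM$ consists of a single family $\mu K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:ss}, we may assume that the envelope of $\MM$ is $K$. Then
$L\subset K$ for all $L\in\MM$.

\emph{Step 1: some $L\in\MM$ touches the front.} Take $X\in\Gamma$ satisfying
\eqref{front}, with $y$ small, and let $s=U(X)$. We have $g'_\nu(s)>0$. Indeed,
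a double zero at $s$ would give $g_\nu\le0$ everywhere, hence
$X\cdot\nu=h(s,\nu)=0$, against Lemma~\ref{l:front}(a). So
$X+\ell Z'(s)\notin K_0$ for $\ell>0$.

By Lemmas~\ref{l:face} and~\ref{l:front}(c), $X$ also lies in a face of $K_s$
contained in a line parallel to $Z'(s)$. It is an endpoint of that face, hence an
extreme point of $K_s$. Therefore $X\in L_s$ for some $L\in\MM$, and
$\gamma_L(X)=1$.

\emph{Step 2: the contact spreads.} Let $X(t)$ be the front trajectory through
$X$, and let $s(t)=U(X(t))$. Since $0<V(y)\le y$ almost everywhere, the
trajectory is defined for all small $t>0$, and $y\to0$ as $t\to0$. By
Lemma~\ref{l:front}(c), $s(t)$ is continuous for small $t$. By
Lemma~\ref{l:int}, $\gamma_L(X(t))=1$. Then \eqref{above} and upper
semicontinuity give
\begin{equation}\label{touch}
X(t)\in L_{s(t)}\qquad\mbox{for all small }t .
\end{equation}
Along the trajectory, $dx/dt=s^{p-1}/p<x/t$ and $s^{p-1}\ge p\alpha_1x/t$. So
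$s(t)$ stays bounded below as $t\to0$.

For each small $t$, the values $\eps$ such that $D_{s(t)}^{-1}\nu^\eps$ is normal
to $K_{s(t)}$ at $X(t)$ form a nonempty compact interval in $(0,1/k]$. This
interval depends upper semicontinuously on $t$ and tends to $\{0\}$ as $t\to0$.
The numbers $s(t)\rho(\eps)$ therefore form a connected unbounded set. Thus every
large $\lambda$ can be written as $\lambda=s(t)\rho(\eps)$, with $t\to0$ and
$\eps\to0$ as $\lambda\to\infty$.

For the corresponding normal $\nu=D_{s(t)}^{-1}\nu^\eps$, \eqref{touch} gives
$h_L(s(t),\nu)=h(s(t),\nu)$. By Lemma~\ref{l:sub}(b), both support functions are
constant on $[s(t),\lambda]$. Evaluating at $\lambda/2$ and rescaling, we find
\[
h_{T_\lambda L}(1/2,\eta^\eps)=h(1/2,\eta^\eps),\qquad
\eta^\eps=D_{\rho(\eps)}\nu^\eps/|D_{\rho(\eps)}\nu^\eps| .
\]
The vector $\eta^\eps$ has the gap $(1/\rho(\eps),1)$. So it converges, as
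$\eps\to0$, to the unit vector $\eta$ along $(0,-p,r)$, whose gap is $(0,1)$.
Hence
\[
h_{T_\lambda L}(1/2,\eta)\to h(1/2,\eta)\qquad\mbox{as }\lambda\to\infty .
\]
The map $L\mapsto h_L(1/2,\eta)$ is continuous on $\CC_R$ by \eqref{gap}. By
minimality, every member of $\MM$ is a limit of $T_\lambda L$ along some sequence
$\lambda\to\infty$. Therefore
\begin{equation}\label{tip}
h_{\tilde L}(1/2,\eta)=h(1/2,\eta)\qquad\mbox{for all }\tilde L\in\MM .
\end{equation}
This number is positive, as in the proof of Lemma~\ref{l:cyl}, since $\eta_2>0$.

\emph{Step 3: averaging.} Let $\mathbb P$ be a probability measure on $\MM$
invariant under the flow. The function $\int h_{\tilde L}\,d\mathbb P(\tilde L)$
is the support function of a self-similar family. This family satisfies
\eqref{gap}, which is linear, and it contains some $cK$ with $c>0$ by
Lemma~\ref{l:comp}. So it belongs to $\CC$, and by Lemma~\ref{l:ss} it equals
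$\mu K$. By \eqref{tip}, $\mu=1$. Since $h_{\tilde L}\le h$, almost every
$\tilde L$ equals $K$. Thus $K\in\MM$, and $\MM=\{K\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:un}]
Let $v$ be a source-type solution of mass $M$, with hull $L$. The set of limit
points of $T_\lambda L$ as $\lambda\to\infty$ contains a minimal set. By
Lemmas~\ref{l:min} and~\ref{l:bounds}(c), there is a sequence
$\lambda_j\to\infty$ such that the hulls of $v_j=T_{\lambda_j}v$ converge to a
self-similar family $K$, while $v_j$ converges to a source-type solution $w$ of
mass $M$. Clearly $w\le U=u_K$. We show that $w=U$.

Define
\[
\bar w(X)=\lim_{\delta\to0}\ \limsup_{j\to\infty}\ \esssup_{\BB(X,\delta)}v_j .
\]
By (S), $\bar w\le w$ at the Lebesgue points of $w$. The hulls converge at every
level, so each nonzero extreme point of $K_s$ satisfies $\bar w\ge s$.

It suffices to prove that $\bar w(X)\ge U(X)$ at the points $X$ given by
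Lemma~\ref{l:face}. By scaling, assume $U(X)=1$. Let $\nu=\nu^\eps$ be the normal
at $X$, let $H=h(1,\nu)$, and let $X_1=X+\ell Z'(1)$, $\ell\ge0$, be the forward
endpoint of the face. This is an extreme point, so $\bar w(X_1)\ge1$.

Suppose that $\bar w(X)<1$, so that $\ell>0$. Then $v_j\le c_0<1$ in a
neighborhood $\mathcal N$ of $X$ for large $j$. Let $t_0$ be the time coordinate
of $X$. As $\theta\to0$, the compact sets
\[
A_\theta=\big\{Y:\ {\rm dist}(Y,K_{1-\theta})\le\theta,\ \
Y\cdot\nu\ge H-\theta,\ \ t\ge t_0\big\}
\]
decrease to the segment $[X,X_1]$, on which $U=1$. Fix $\theta$ so small that
$A_\theta$ misses $K_{\rho(\eps)}$ and $A_\theta\cap\{t=t_0\}\subset\mathcal N$.
Then $v_j\le\rho(\eps)$ on $A_\theta$ for large $j$.

Choose $c\in(\max(c_0,1-\theta),1)$ so close to $1$ that
$\kappa=\max_{[c,1]}g_\nu'$ satisfies $\kappa\ell<\theta$. Since
$g_\nu\le g_\nu(1)$ on $[1,\rho(\eps)]$, we have
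$g_\nu(s)-g_\nu(c)\le\kappa(s-c)$ for $c\le s\le\rho(\eps)$. For $t\ge t_0$, put
\[
\varphi(Y)=\big(Y\cdot\nu-H+\theta-\kappa(t-t_0)\big)^+ .
\]
For large $j$, the product $(v_j-c)^+\varphi$ is supported in $A_\theta$ and
vanishes at $t=t_0$. Moreover $Q_c(v_j)\cdot\nabla\varphi\le0$. The entropy
inequality shows that the product vanishes for all $t\ge t_0$. As
$\varphi(X_1)>0$, we get $\bar w(X_1)\le c<1$, a contradiction.

Thus $w=U$. This function has mass $M$, so it equals $U_M$ by Lemma~\ref{l:ss}.
Consequently $\|v(t)-U_M(t)\|_1\to0$ along the sequence
$t=\lambda_j^{-\beta_0}\to0$. This norm is nonincreasing in $t$, so $v=U_M$.
\end{proof}

\sectio{Hyperbolic-dominated large time behavior}

\begin{theorem}\label{th:as}
Assume \eqref{as}. Let $u$ be the entropy solution of \eqref{cl}, or assume that
$r<1+p/3$ and let $u$ be the solution of \eqref{cd}. Then the limits
$M_\pm=\lim_{t\to\infty}\int u^\pm(t)$ exist, they satisfy $M_+-M_-=\int u_0$, and
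\[
\lim_{t\to\infty}\|u(t)-N_{M_+,M_-}(t)\|_1=0 .
\]
For \eqref{cl}, moreover,
$t^{\alpha(1-1/m)}\|u(t)-N_{M_+,M_-}(t)\|_m\to0$ for every $m\in[1,\infty)$.
\end{theorem}

\begin{proof}
Write $U=U_1=u_K$, with $K\in\CC_R$, so that $U_M=U^{\sqrt M}$. These functions
increase with $M$, hence $\|U_M(t)-U_{M'}(t)\|_1=|M-M'|$. By self-similarity, a
fixed time shift changes $U_M(t)$ by $o(1)$ in $L^1$ as $t\to\infty$.

\emph{Step 1: reduction to $u_0\ge0$.} The integrals $\int u^\pm(t)$ are
nonincreasing. Let $v$ be the solution for $t\ge T$ with $v(T)=u^+(T)$. Then
$v\ge u^+$, so
\[
\|v(t)-u^+(t)\|_1=\int u^+(T)-\int u^+(t).
\]
This is small uniformly in $t\ge T$ when $T$ is large. The result for nonnegative
data therefore gives $\|u^+(t)-U_{M_+}(t)\|_1\to0$. The function $-u(t,-x,-z)$
solves the same equation, which takes care of $u^-$. From now on $u_0\ge0$ has
mass $M>0$.

\emph{Step 2: the inviscid equation.} For compactly supported data,
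Lemma~\ref{l:bounds}(c) and Theorem~\ref{th:un} show that
$T_\lambda u(1)\to U_M(1)$ in $L^1$ as $\lambda\to0$. This is the assertion. The
$L^1$ contraction extends it to all data. Interpolation with
Lemma~\ref{l:bounds}(a) gives the statement in $L^m$.

\emph{Step 3: a barrier for the viscous equation.} Let $u$ solve \eqref{cd}, and
let $W$ be a bounded integrable entropy solution of \eqref{cl}. For
$\zeta\in\RR^2$, set
\[
\Theta(t,\zeta)=\int\big(u(t,\cdot)-W(t,\cdot+\zeta)\big)^+ .
\]
Doubling the variables gives $\partial_t\Theta\le\Delta_\zeta\Theta$ in the sense
of distributions. This is a form of Kuznetsov's lemma \cite{Ku}. Hence
\begin{equation}\label{kuz}
\Theta(t,0)\le\big(e^{(t-t_0)\Delta}\Theta(t_0,\cdot)\big)(0),\qquad t\ge t_0 .
\end{equation}

Let $2\theta=\alpha_2-1/2>0$. We claim that for all $\mu\ge\sqrt M$, $t_0\ge1$
and $X_0\in[0,\infty)\times\RR^2$,
\begin{equation}\label{bar}
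\limsup_{t\to\infty}\int\big(u-U^{(1+Ct_0^{-\theta})\mu}\big)^+(t)\le
\int\big(u-U^\mu(\cdot+X_0)\big)^+(t_0)+Ct_0^{-2\theta},
\end{equation}
where $C$ depends only on $M$, $p$ and $r$.

Fix an interior point $Y$ of $K_1$. Set $\mu_0=\mu$, $t_j=2^jt_0$,
$\delta_j=t_j^{-\theta}$, $s_j=(R\mu_j/t_j)^\alpha$, and
\[
\mu_{j+1}=(1+\delta_j)\mu_j,\qquad X_{j+1}=X_j+\delta_j\mu_jD_{s_j}Y,\qquad
W_j=U^{\mu_j}(\cdot+X_j).
\]
We have $W_j(t_j)\le s_j$. For $s\le s_j$, convexity gives
\[
\mu_{j+1}K_s\supset\mu_jK_s+\delta_j\mu_jK_{s_j}.
\]
The set $\delta_j\mu_jK_{s_j}$ contains a spatial disc centered at
$X_{j+1}-X_j$, of radius $c\,\delta_jt_j^{\alpha_2}=c\,t_j^{1/2+\theta}$. Here
$c>0$ does not depend on $\mu\ge\sqrt M$, because $\alpha_1,\alpha_2<1$.
Therefore
\[
W_{j+1}(t_j,\cdot+\zeta)\ge W_j(t_j,\cdot)\qquad\mbox{for }
|\zeta|\le c\,t_j^{1/2+\theta}.
\]
For the other values of $\zeta$ we use $\Theta\le M$. By \eqref{kuz} and
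Chebyshev's inequality,
\[
\int(u-W_{j+1})^+(t)\le\int(u-W_j)^+(t_j)+Ct_j^{-2\theta},
\qquad t_j\le t\le t_{j+1}.
\]
These errors add up to at most $Ct_0^{-2\theta}$, and
$\mu_j\uparrow\mu_\infty\le(1+Ct_0^{-\theta})\mu$. Finally,
\[
D_{s_j}^{-1}X_{j+1}=D_{s_j}^{-1}X_0+\sum_{i\le j}\delta_i\mu_i\,D_{s_i/s_j}Y
\longrightarrow0 .
\]
By self-similarity, $\|W_{j+1}(t)-U^{\mu_\infty}(t)\|_1\to0$ uniformly for
$t_j\le t\le t_{j+1}$. This proves \eqref{bar}.

\emph{Step 4: compactness.} Given $t_0$, take $X_0=\mu D_sY$ with
$s=\|u_0\|_\infty$. The integral on the right of \eqref{bar} then tends to $0$ as
$\mu\to\infty$. So, for each $\delta>0$, there is $\mu$ with
\begin{equation}\label{tight}
\limsup_{t\to\infty}\int(u-U^\mu)^+(t)\le\delta .
\end{equation}

The function $u_\lambda=T_\lambda u$ solves \eqref{cl} with viscosities
$d_i=\lambda^{2\beta_i-\beta_0}$ in the directions $e_i$, $i=1,2$. Both tend to
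$0$ with $\lambda$. We have
\[
\dv Q_c(u_\lambda)=\sum_id_i\,\partial_i^2(u_\lambda-c)^+-m_c,
\]
where $m_c$ is a nonnegative measure of mass at most $M$. Also
\[
\sum_id_i\int_{\{b<u_\lambda<a\}}|\partial_iu_\lambda|^2\le(a-b)M .
\]
By Murat's lemma, (C) applies. Together with \eqref{tight}, it yields a time
$t_1>0$ and a sequence $\lambda_j\to0$ such that $u_{\lambda_j}(t_1)$ converges
in $L^1(\RR^2)$.

\emph{Step 5: conclusion.} Approximate this limit within $\delta$ in $L^1$ by a
nonnegative function of class $C_c$ and mass $M$. Let $w$ be the entropy solution
of \eqref{cl} starting from it at time $t_1$. By Step~2, there is $t_2>t_1$ with
$\|w(t_2)-U_M(t_2)\|_1\le\delta$. By the rescaled form of \eqref{kuz},
\[
\limsup_{j\to\infty}\|u_{\lambda_j}(t_2)-w(t_2)\|_1\le2\delta .
\]
Hence $\liminf_{t\to\infty}\|u(t)-U_M(t)\|_1=0$. Now use \eqref{bar} with
$\mu=\sqrt M$ and $X_0=0$, along a sequence $t_0\to\infty$ realizing this lower
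limit. It gives $\int(u-U_M)^+(t)\to0$. Since the two masses are equal, the
theorem follows.
\end{proof}

\noindent{\bf Remarks.}
(a) As on the line \cite{BKL}, data of zero mass can produce a nontrivial
$N$-wave in \eqref{cd}. Indeed, $N_{1,1}$ is an entropy solution of \eqref{cl},
because both halves vanish continuously on $\{x=0\}$. Its total variation at time
$t\ge1$ is at most $Ct^{-\alpha_2}$. Apply \eqref{kuz}, which does not depend on
signs, on dyadic time intervals, together with the $L^1$ contraction. The
solution of \eqref{cd} with $u_0=N_{1,1}(T)$ then stays within
$CT^{1/2-\alpha_2}$ of $N_{1,1}(T+t)$. For large $T$, we conclude that
$M_+=M_->0$ for all data of zero mass close to this one in $L^1$.

\smallskip\noindent
(b) For the odd flux $(|u|^{p-1}u/p,\,|u|^{r-1}u/r)$, Step~1 shows that $u^\pm(t)$
approaches $U_{M_\pm}(t)$. Since $u^+u^-=0$ and these profiles are ordered, one
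of them vanishes. The asymptotic profile is then $({\rm sign}\,M)\,U_{|M|}$,
where $M=\int u_0$.

\smallskip\noindent
(c) Sections~3 and~4 use the fact that the front is a curve in self-similar
variables. Uniqueness in three or more space dimensions remains open, and so does
the rate of convergence in Theorem~\ref{th:as}.

\end{document}
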